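\documentclass[10pt]{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Ergodic theorems on $L^1$ along fractional powers]{Pointwise ergodic theorems on $L^1$ along fractional powers of integers and primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<c<100/73$. We prove that the ergodic averages along $\lfloor p^c\rfloor$, where $p$ runs over the primes, converge almost everywhere for every integrable function, and that the same is true along $\lfloor n^c\rfloor$. For the primes this was not known for any $c>1$, and it is false for $c=1$. For the integers it was known for $c<7/6$. For every non--integer $c>1$ we obtain both theorems with logarithmic averages. The results hold for smoothly varying functions in place of $x^c$, and follow from weak type $(1,1)$ inequalities which we prove by comparing the thin averages with continuous ones.
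\end{abstract}

\maketitle

\section{Introduction and statement of results}
By a dynamical system $(X,\mu,T)$ we mean a $\sigma$--finite measure space with an invertible measure preserving transformation. For $f\in L^1(X)$ let $f^*$ be the almost everywhere limit of the Birkhoff averages $\frac1N\sum_{n\le N}f(T^nx)$. A sequence of integers $(a_n)_{n\in\N}$ is called $L^r$--good if the averages $\frac1N\sum_{n\le N}f(T^{a_n}x)$ converge almost everywhere for every dynamical system and every $f\in L^r(X)$. The set of prime numbers is denoted by $\bP$.

Let us first recall what is known. For $r>1$ there are many good sequences. Bourgain \cite{Bou} showed that polynomial sequences are $L^r$--good, and Bourgain and Wierdl \cite{W} did the same for the primes. The Piatetski--Shapiro sequences $\lfloor n^c\rfloor$ and their generalizations are treated in \cite{RW} and \cite{BKQW}. The sequence $\lfloor p^c\rfloor$, $p\in\bP$, was shown to be $L^r$--good for $r>1$ by Bahnson, Daskalakis, Dohadwala and Shah \cite{BDDS} when $c\in(1,4/3)$, and very recently Fragkos \cite{F} removed the restriction on $c$.

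At the endpoint $r=1$ the picture changes. Buczolich and Mauldin \cite{BM} proved that the squares are not $L^1$--good, and LaVictoire \cite{L2} proved the same for higher powers and for the primes. Rosenblatt and Wierdl \cite{RW} had even conjectured that no sequence with gaps tending to infinity is $L^1$--good. This was disproved by Buczolich \cite{Buc}. Further examples were constructed by Christ \cite{Ch}, and random ones by LaVictoire \cite{L1}, see also \cite{BCK}. Urban and Zienkiewicz \cite{UZ} discovered that $\lfloor n^c\rfloor$ is $L^1$--good for $1<c<1.001$. Mirek \cite{M2} extended this to $c<30/29$ and to a class of regularly varying functions, see also \cite{Tr} and \cite{Da}. The widest range so far, $1<c<7/6$, is due to Krause and Sun \cite{KS}.

These results leave open whether $\lfloor p^c\rfloor$ behaves on $L^1$ like the primes or like $\lfloor n^c\rfloor$. As far as we know, this has not been decided for any non--integer $c>1$. We answer the question in a range which contains that of \cite{BDDS}, and we also more than double the known range for the integers.

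\begin{thm}\label{powthm}
Assume that $c\in(1,100/73)$. Then for every dynamical system and every $f\in L^1(X)$
$$\lim_{N\to\infty}\frac1{\pi(N)}\sum_{p\le N}f\big(T^{\lfloor p^c\rfloor}x\big)=\lim_{N\to\infty}\frac1N\sum_{n\le N}f\big(T^{\lfloor n^c\rfloor}x\big)=f^*(x)$$
for almost every $x\in X$.
\end{thm}

Here $100/73=1.3698\ldots$. The proof does not depend on the exact form of the function $x^c$, so we will work with the following class.

\begin{defn}\label{defn}
For a non--integer $c>1$ let $\cH_c$ be the family of all smooth functions $h:[1,\infty)\to(0,\infty)$ such that
$$\lim_{x\to\infty}\frac{x^lh^{(l)}(x)}{h(x)}=c(c-1)\cdots(c-l+1)\quad\mbox{for every } l\in\N.$$
\end{defn}

These are the smoothly varying functions of index $c$. Examples are positive multiples of
$$x^c,\qquad x^c+x,\qquad x^c\log^A(2x),\qquad x^ce^{A\log^{a}(2x)},$$
where $A\in\R$ and $a\in(0,1)$.

We write $U\lesssim V$ or $U=O(V)$ if $|U|\le CV$, and $U\simeq V$ if $U\lesssim V\lesssim U$. The constants may depend on $h$ and on cutoff functions and exponents which have been fixed earlier. We put $e(t)=e^{2\pi it}$. The letter $\bA$ always stands for one of the two sets $\N$ and $\bP$, and $\bA_N=\bA\cap[1,N]$. For $h\in\cH_c$ and $N\ge2$ let
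$$A_Nf(x)=\frac1{|\bA_N|}\sum_{n\in\bA_N}f\big(T^{\lfloor h(n)\rfloor}x\big).$$
Theorem \ref{powthm} is the case $h(x)=x^c$ of our main result.

\begin{thm}\label{mainthm}
Assume that $c\in(1,100/73)$, $h\in\cH_c$ and $\bA\in\{\N,\bP\}$. Then for every dynamical system and every $f\in L^1(X)$ we have $A_Nf\to f^*$ almost everywhere.
\end{thm}

We are not able to decide whether this remains true for $c\ge100/73$, for instance for $\lfloor n^{3/2}\rfloor$. However, the restriction on $c$ disappears if one may discard a set of $N$ of logarithmic density zero, depending on $f$ and $x$.

\begin{thm}\label{logthm}
Assume that $c>1$ is not an integer, $h\in\cH_c$ and $\bA\in\{\N,\bP\}$. Then for every dynamical system, every $f\in L^1(X)$ and almost every $x\in X$
\begin{align}\label{strong}
\lim_{Y\to\infty}\frac1{\log Y}\sum_{2\le N\le Y}\frac{|A_Nf(x)-f^*(x)|}{N}=0.
\end{align}
In particular, almost everywhere
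\begin{align}\label{logav}
\lim_{Y\to\infty}\frac1{\log Y}\sum_{n\le Y}\frac{f(T^{\lfloor h(n)\rfloor}x)}{n}
=\lim_{Y\to\infty}\frac1{\log Y}\sum_{p\le Y}\frac{\log p}{p}f\big(T^{\lfloor h(p)\rfloor}x\big)=f^*(x).
\end{align}
\end{thm}

Both theorems rest on maximal inequalities. Define
$$\cM f=\sup_{N\ge2}A_N|f|,\qquad \cM_{\log}f=\sup_{Y\ge2}\frac1{\log Y}\sum_{2\le N\le Y}\frac{A_N|f|}{N}.$$

\begin{thm}\label{maxthm}
Assume that $c>1$ is not an integer, $h\in\cH_c$ and $\bA\in\{\N,\bP\}$. Let $X=\Z$ with the counting measure and $Tx=x-1$. Then $\cM_{\log}$ is of weak type $(1,1)$. If $c<100/73$, then $\cM$ is of weak type $(1,1)$.
\end{thm}

Our strategy comes from Mirek's proof of Roth's theorem in the Piatetski--Shapiro primes \cite{M1}. There a weighted measure on a thin set is written as the corresponding measure on the ambient set plus an error with power Fourier decay. The first part is covered by a known theorem, and the error is handled by a $TT^*$ argument which combines an $L^2\to L^2$ bound with an $L^1\to L^\infty$ bound. For us the known theorem will be the Hardy--Littlewood maximal inequality, and the comparison takes the following form.

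\begin{lem}\label{complem}
Assume that $c>1$ is not an integer and $h\in\cH_c$. There is $\delta\in(0,1/2]$ such that for all large $N$, all intervals $I\subseteq[N,2N]$, all real $|\xi|\le N$ and all integers $1\le q\le N^{1/2}$
\begin{align}
\label{comp1}\sum_{n\in I,\ q|n}e(\xi h(n))&=\frac1q\int_Ie(\xi h(t))\,dt+O\big(N^{1-\delta}\big),\\
\label{comp2}\sum_{p\in I\cap\bP}\log p\ e(\xi h(p))&=\int_Ie(\xi h(t))\,dt+O\big(N\log^{-2}N\big).
\end{align}
\end{lem}

Estimates of this kind are classical, and Lemma \ref{complem} will suffice for $\cM_{\log}$. For $\cM$ the $L^2$ estimate of the error must not lose even a logarithm. We will obtain it by splitting the kernel of $TT^*$ into two parts, one for each of the two bounds. The $L^1\to L^\infty$ bound comes from the next lemma.

\begin{lem}\label{latlem}
Assume that $c\in(1,2)$ and $h\in\cH_c$. There is $\eta\in(0,1/2)$ with the following property. Let $\psi$ be a smooth function supported in $[1,1+\eta]$ and put $\Psi_d(t)=\psi(t/N)\psi((t+d)/N)$. Then for all large $N$, all integers $1\le r\le N^{2/5}$ and $0\le a,b<r$, and all $x>0$
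\begin{align}\label{lat}
\sum_{\substack{d\ge1\\ d\equiv a\,(\mathrm{mod}\,r)}}\Bigg(\sum_{\substack{m\equiv b\,(\mathrm{mod}\,r)\\ h(m+d)-h(m)\le x}}\Psi_d(m)-\frac1r\int_{h(t+d)-h(t)\le x}\Psi_d(t)\,dt\Bigg)=O\big(N^{46/73}\log^3N\big).
\end{align}
\end{lem}

The use of autocorrelations in weak type estimates goes back to Fefferman \cite{Fe}. Together with the removal of large values by a support argument, it is the method of \cite{UZ}, \cite{L1}, \cite{M2} and \cite{KS}, and we follow it too. Our gain has two sources. First, a maximal inequality needs only a positive majorant of the kernel. This allows us to drop the integer part, after which the autocorrelation is a plane lattice point problem within reach of Huxley's theorem \cite{H}. It also allows us to replace the primes by an enveloping sieve, as in \cite{RR}. Second, the main term of the lattice point count has a Fourier transform which can be computed exactly. For the primes it differs from that of the continuous model by $O(\log N/N)$, the reciprocal of the number of primes up to $N$, and this is precisely what the support argument requires. Since we use positivity, we do not obtain the variational estimates of \cite{KS}. The closest relative of Theorem \ref{logthm} known to us is a theorem of LaVictoire \cite{L3}, in which Fourier decay gives convergence on $L^1$ along some subsequence of the averages.

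The plan of the paper is the following. Section \ref{sectbasic} contains the properties of $h$ and of the sieve weights, and Section \ref{secttools} lists the results which we quote. Taking Lemma \ref{complem} and Lemma \ref{latlem} for granted, we prove Theorem \ref{maxthm} in Section \ref{sectmax} and the ergodic theorems in Section \ref{secterg}. The two lemmas are proved in Section \ref{sectexp} and Section \ref{sectlat}.

\section{Basic properties of the function $h$ and of the weights}\label{sectbasic}
We start by observing that after rescaling $h$ is close to a pure power.

\begin{lem}\label{hlem}
Let $h\in\cH_c$ and $h_N(v)=h(Nv)/h(N)$. Then $h_N(v)\to v^c$ as $N\to\infty$, together with all derivatives, uniformly on compact subsets of $(0,\infty)$. Moreover, $h(N)=N^{c+o(1)}$, the function $h$ is increasing and strictly convex for large arguments, and for every $l\in\N$ and all large $N$
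\begin{align}\label{hder}
|h^{(l)}(t)|\simeq_l h(N)N^{-l}\quad\mbox{for } t\in[N,2N].
\end{align}
\end{lem}
\begin{proof}
Integrating $h'(x)/h(x)=(c+o(1))/x$ gives $h(N)=N^{c+o(1)}$ and the locally uniform convergence of $h_N$. The derivatives converge because
$$h_N^{(l)}(v)=v^{-l}h_N(v)\,\frac{(Nv)^lh^{(l)}(Nv)}{h(Nv)}.$$
The remaining claims follow, since $c>1$ and no derivative of $v^c$ vanishes.
\end{proof}

Put $B=B(N)=1$ if $\bA=\N$, and $B=\log N$ if $\bA=\bP$, so that $|\bA_N|\simeq N/B$. The next lemma provides a majorant for $\bA$. The exact order of the last bound in \eqref{w2} will be essential.

\begin{lem}\label{wlem}
Fix $\kappa\in(0,1/10]$ and let $R=N^\kappa$. For every large $N$ there are real numbers $\rho_q$, vanishing for $q>R^2$, such that the function $w(n)=\sum_{q|n}\rho_q$ is non--negative and
\begin{align}\label{w1}
w(n)\gtrsim B\ \ \mbox{for } n\in\bA\cap[N,2N],\qquad \sum_q|\rho_q|\lesssim R^3.
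\end{align}
Moreover, the numbers $\omega_q=\sum_{r:\,q|r}\rho_r/r$ satisfy
\begin{align}\label{w2}
0\le\omega_1\lesssim1,\qquad \sum_qq\,\omega_q^2\lesssim B.
\end{align}
\end{lem}
\begin{proof}
For $\bA=\N$ take $w=1$. For $\bA=\bP$ we use the smooth Selberg weights and the Euler product method of \cite[Appendix D]{GT}. Fix a smooth real function $G$ supported in $[-1,1]$ with $G(0)=1$, and set
$$w(n)=\log R\,\bigg(\sum_{d|n}\mu(d)G\Big(\frac{\log d}{\log R}\Big)\bigg)^2,$$
where $\mu$ is the M\"obius function. We define $\rho_q$ by expanding the square and collecting the pairs $d_1,d_2$ with least common multiple $q$. Then \eqref{w1} is clear, and $\omega_1\ge0$ because it is the mean value of $w$. Also $\omega_q=0$ unless $q$ is square--free.

Write $e^xG(x)=\int_\R\Upsilon(t)e^{-itx}dt$ with a Schwartz function $\Upsilon$. For $t_1,t_2\in\R$ put
$$s_j=\frac{1+it_j}{\log R},\qquad \alpha_p=p^{-s_1}+p^{-s_2}-p^{-s_1-s_2},\qquad \Xi=2+|t_1|+|t_2|.$$
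Since $G(\log d/\log R)=\int\Upsilon(t_1)d^{-s_1}dt_1$ and the resulting series converge absolutely, for square--free $q$ we get
\begin{align}\label{euler}
\omega_q=\log R\iint\Upsilon(t_1)\Upsilon(t_2)\prod_{p|q}\Big(-\frac{\alpha_p}{p}\Big)\prod_{p\nmid q}\Big(1-\frac{\alpha_p}p\Big)\,dt_1dt_2.
\end{align}
Let $\beta_p=|\alpha_p-\one_{p\le R}|$. For $p\le R$ we have
$$\beta_p=|1-p^{-s_1}||1-p^{-s_2}|\le\min\Big\{4,\frac{2\Xi\log p}{\log R}\Big\},$$
and for $p>R$ we have $\beta_p\le3p^{-1/\log R}$. Splitting the primes at $R^{1/\Xi}$ and at $R$ and using Mertens' estimates we obtain
\begin{align}\label{beta}
\sum_p\frac{\beta_p}p\le4\log\Xi+O(1).
\end{align}
As $|1-\alpha_p/p|\le\exp((\beta_p-\one_{p\le R})/p)$, the product over $p\nmid q$ in \eqref{euler} is $O\big(\Xi^4(\log R)^{-1}\prod_{p|q}e^{1/p}\big)$. Hence
$$|\omega_q|\lesssim\frac1q\iint|\Upsilon(t_1)\Upsilon(t_2)|\,\Xi^4\prod_{p|q}|\alpha_p|e^{1/p}\,dt_1dt_2.$$
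In particular $\omega_1\lesssim1$, and by the Cauchy--Schwarz inequality
$$\sum_qq\,\omega_q^2\lesssim\iint|\Upsilon(t_1)\Upsilon(t_2)|\,\Xi^8\prod_p\Big(1+\frac{|\alpha_p|^2e^{2/p}}p\Big)\,dt_1dt_2.$$
Since $|\alpha_p|\le3$, we have $|\alpha_p|^2e^{2/p}\le\one_{p\le R}+4\beta_p+O(1/p)$. By \eqref{beta} the last product is $O(\Xi^{16}\log R)$, and \eqref{w2} follows.
\end{proof}

For $\theta\in\Q$ let $\omega(\theta)=\omega_q$, where $q$ is the denominator of $\theta$ in lowest terms. This function is even and $1$--periodic. Detecting the conditions $q|n$ by additive characters we find that
\begin{align}\label{wexp}
w(n)=\sum_{\theta\in\Q\cap[0,1)}\omega(\theta)e(\theta n),\qquad \mathfrak S(d)=\sum_{\theta\in\Q\cap[0,1)}\omega(\theta)^2e(\theta d),
\end{align}
where $\mathfrak S(d)$ denotes the mean value of the periodic function $m\mapsto w(m)w(m+d)$.

\section{Tools from analytic number theory}\label{secttools}

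\subsection{Exponential sums}
The following is a consequence of Van der Corput's derivative test in the form of \cite[Theorem 2.9]{GK}, applied with a derivative of order at least $D+1$.

\begin{lem}[Van der Corput]\label{vdc}
For every $D\ge1$ there are $l_0\in\N$ and $\delta_0\in(0,1/2]$ with the following property. Let $Y\ge1$, $0<Z\le Y^D$, and let $g$ be a smooth real function on an interval $I\subseteq[Y,2Y]$ with $|g^{(l)}|\simeq ZY^{-l}$ for $1\le l\le l_0$. Then
$$\Big|\sum_{k\in I}e(g(k))\Big|\lesssim Y^{1-\delta_0}+YZ^{-1}.$$
\end{lem}

For sums over primes we need the following identity for von Mangoldt's function, see \cite[Proposition 13.4]{IK}.

\begin{lem}[Vaughan]\label{vaughan}
If $n>v\ge1$, then
$$\Lambda(n)=\sum_{km=n,\ m\le v}\mu(m)\log k-\sum_{km=n,\ m\le v^2}a_m+\sum_{km=n,\ k,m>v}\Lambda(k)b_m,$$
where $a_m$ and $b_m$ depend only on $m$ and $v$, $|a_m|\le\log m$, and $|b_m|$ does not exceed the number of divisors of $m$.
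\end{lem}

\subsection{Sums of fractional parts}
Let $\Phi(t)=\{t\}-1/2$. The first estimate is classical \cite{vdC}. It follows from the second derivative test and the Erd\H{o}s--Tur\'an inequality.

\begin{lem}[Van der Corput]\label{vdc2}
Let $g$ be a real $\mathcal C^2$ function on an interval $I$ of length at most $M$, where $M\ge1$. If $|g''|\simeq\Delta>0$ on $I$, then
$$\Big|\sum_{k\in I}\Phi(g(k))\Big|\lesssim M\Delta^{1/3}+\Delta^{-1/2}.$$
\end{lem}

The second one is a special case of \cite[Theorem 18.2.2]{H}, see also \cite{H2}. It is proved by the method of Iwaniec and Mozzochi \cite{IM}.

\begin{thm}[Huxley]\label{huxley}
Let $C_0\ge1$ and let $\Theta\in\mathcal C^4([1,2])$ be a real function such that the absolute values of
$$\Theta',\quad\Theta'',\quad\Theta^{(3)},\quad\Theta^{(4)},\quad \Theta'\Theta^{(3)}-3(\Theta'')^2,\quad \Theta''\Theta^{(4)}-3(\Theta^{(3)})^2$$
lie between $1/C_0$ and $C_0$. If $Z\ge4$, $Z^{9/20}\le M\le Z^{1/2}$ and $M\le M'<2M$, then
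$$\bigg|\sum_{M\le k\le M'}\Phi\Big(\frac ZM\,\Theta\Big(\frac kM\Big)\Big)\bigg|\lesssim_{C_0}Z^{23/73}(\log Z)^{315/146}.$$
\end{thm}

Theorem \ref{huxley} is needed only for $c\ge4/3$. With Lemma \ref{vdc2} alone, the argument of Section \ref{sectlat} gives $O(N^{2/3})$ in \eqref{lat}, and this is enough for $c<4/3$.

\section{$L^2$ estimates and the proof of Theorem \ref{maxthm}}\label{sectmax}
In this section we assume Lemma \ref{complem} and Lemma \ref{latlem}. We take $\delta$ from the former and $\eta$ from the latter, with $\eta=1/4$ if $c>2$. Fix a smooth function $0\le\psi\le1$ supported in $[1,1+\eta]$ and equal to $1$ on $[1+\eta/3,1+2\eta/3]$. Fix also $0<\kappa\le\delta/6$. If $c<100/73$, we put $\varepsilon=(100/73-c)/3$ and require in addition that $11\kappa\le\varepsilon$.

For large $N$ let $w$ be the weight from Lemma \ref{wlem}. With $\boldsymbol\delta_y$ denoting the Dirac mass at $y$, we define two positive measures on $\R$,
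$$\sigma_N=\frac1N\sum_nw(n)\psi(n/N)\,\boldsymbol\delta_{h(n)},\qquad \lambda_N=\frac{\omega_1}N\int\psi(t/N)\,\boldsymbol\delta_{h(t)}\,dt,$$
and the kernel
$$E_N=(\sigma_N-\lambda_N)*\chi,\qquad\mbox{where }\ \chi=\one_{[-2,2]}.$$
No integer parts appear here. Both $E_N$ and $\lambda_N*\chi$ are supported in $[-D_N,D_N]$, where $D_N=h(2N)+4\simeq h(N)$, and $\lambda_N*\chi\lesssim1/h(N)$ by \eqref{hder} and \eqref{w2}. The Fourier transform is normalized by $\wh\nu(\xi)=\int e(-\xi y)\,d\nu(y)$.

\subsection{Two estimates for the error term}
The first estimate holds for all $c$.

\begin{lem}\label{softlem}
For large $N$ and all $F\in L^2(\R)$ we have $\|E_N*F\|_{2}^2\lesssim N^{-\delta}\|F\|_2^2$.
\end{lem}
\begin{proof}
Recall that $\omega_1=\sum_q\rho_q/q$. For $|\xi|\le N$, summation by parts together with \eqref{comp1} and \eqref{w1} gives
$$|\wh\sigma_N(\xi)-\wh\lambda_N(\xi)|\lesssim R^3N^{-\delta}\le N^{-\delta/2}.$$
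Taking $\xi=0$ we see that $\sigma_N$, like $\lambda_N$, has mass $O(1)$. For $|\xi|>N$ we have $|\wh\chi(\xi)|\lesssim1/N$. Thus $\|\wh E_N\|_\infty\lesssim N^{-\delta/2}$, and Plancherel's theorem applies.
\end{proof}

The second estimate is the central one.

\begin{lem}\label{sharplem}
Assume that $c\in(1,100/73)$. For large $N$ and all $F\in L^2(\R)$
\begin{align}\label{sharp}
\|E_N*F\|_2^2\lesssim\frac BN\|F\|_2^2+\frac{N^{-\varepsilon}}{h(N)}\iint_{|y-y'|\le D_N}|F(y)F(y')|\,dy\,dy'.
\end{align}
\end{lem}
\begin{proof}
Let $\Psi_d$ be as in Lemma \ref{latlem}. The function $|\wh\sigma_N|^2$ is the Fourier transform of the measure
$$\mathfrak c=\frac1{N^2}\sum_{d\in\Z}\sum_mw(m)w(m+d)\Psi_d(m)\,\boldsymbol\delta_{h(m+d)-h(m)}.$$
We compare it with the measure in which $m$ is made continuous while $d$ remains an integer,
$$\mathfrak m=\frac1{N^2}\sum_{d\in\Z}\mathfrak S(d)\int\Psi_d(t)\,\boldsymbol\delta_{h(t+d)-h(t)}\,dt,$$
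and we write $\mathfrak e=\mathfrak c-\mathfrak m$. These measures are even and supported in $[-h(2N),h(2N)]$.

\smallskip
\noindent\textbf{Step 1.} We show that, uniformly in $\xi\in\R$,
\begin{align}\label{step1}
|\wh\sigma_N(\xi)-\wh\lambda_N(\xi)|^2=\wh{\mathfrak e}(\xi)+O(B/N).
\end{align}
By continuity we may assume that $\xi\ne0$. Put $Z=|\xi|h(N)$, $u(t)=\psi(t/N)e(-\xi h(t))$ and
$$J(\theta)=\frac{\wh u(\theta)}N=\int\psi(v)\,e\big(-\xi h(N)h_N(v)-\theta Nv\big)\,dv.$$
By Lemma \ref{hlem}, the second derivative test for integrals and integration by parts, there is $C\ge1$ such that
\begin{align}\label{J}
|J(\theta)|\lesssim Z^{-1/2}\ \mbox{ for all }\theta,\qquad |J(\theta)|\lesssim(Z+|\theta|N)^{-2}\ \mbox{ if }\ |\theta|N\notin[Z/C,CZ].
\end{align}
The Fourier transform of $d\mapsto\int u(t+d)\overline{u(t)}\,dt$ is $|\wh u|^2$. Therefore \eqref{wexp} and the Poisson summation formula give
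$$\wh\sigma_N(\xi)=\sum_{\theta\in\Q}\omega(\theta)J(\theta),\qquad \wh{\mathfrak m}(\xi)=\sum_{\theta\in\Q}\omega(\theta)^2|J(\theta)|^2.$$
The terms with $\theta=0$ are $\wh\lambda_N(\xi)$ and $|\wh\lambda_N(\xi)|^2$ respectively.

There are at most $2CqZ/N$ non--zero fractions $\theta$ with denominator $q$ and $|\theta|N\le CZ$. We apply the first bound of \eqref{J} to these and the second to the others. Since $\omega_q=0$ for $q>R^2$, we obtain from \eqref{w2}
\begin{align}\label{mhat}
0\le\wh{\mathfrak m}(\xi)-|\wh\lambda_N(\xi)|^2\lesssim\sum_{q\le R^2}\omega_q^2\Big(\frac{qZ}N\cdot\frac1Z+\frac{q^4}{N^4}\Big)\lesssim\frac BN.
\end{align}
Next we claim that
\begin{align}\label{cross}
|\wh\sigma_N(\xi)-\wh\lambda_N(\xi)|\,|\wh\lambda_N(\xi)|\lesssim1/N.
\end{align}
Both factors are $O(1)$. If $Z\ge N^{1/2}$, the second is $O(1/N)$ by \eqref{J}. If $Z<N^{1/2}$, then every $\theta\ne0$ with $\omega(\theta)\neq0$ satisfies $|\theta|N\ge N/R^2>CZ$. Since $\sum_q|\omega_q|\le\sum_q|\rho_q|$, the first factor is then
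$$O\Big(\sum_{q\le R^2}|\omega_q|\,q^2N^{-2}\Big)=O(R^7N^{-2})=O(1/N).$$
This proves \eqref{cross}. Now \eqref{step1} follows from \eqref{mhat}, \eqref{cross} and the identity
$$|z_1-z_2|^2=|z_1|^2-|z_2|^2-2\,\mathrm{Re}\big((z_1-z_2)\overline{z_2}\big).$$

\smallskip
\noindent\textbf{Step 2.} We show that for every interval $I\subseteq\R$
\begin{align}\label{step2}
|\mathfrak e(I)|\lesssim R^{11}N^{-100/73}\lesssim N^{-\varepsilon}/h(N).
\end{align}
The second inequality holds because $R^{11}\le N^\varepsilon$ and $h(N)\lesssim N^{c+\varepsilon}$. For the first, write
$$w(m)w(m+d)=\sum_{q_1,q_2}\rho_{q_1}\rho_{q_2}\one_{q_1|m,\ q_2|m+d}.$$
Fix $q_1,q_2$, let $r\le R^4\le N^{2/5}$ be their least common multiple, and let $d\equiv a\pmod r$. The conditions $q_1|m$, $q_2|m+d$ either have no solution, or define one class $m\equiv b\pmod r$, with $b$ depending only on $q_1,q_2,a$. The contribution of $q_1,q_2$ to $\mathfrak S(d)$ is $0$ in the first case and $\rho_{q_1}\rho_{q_2}/r$ in the second.

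Only the terms with $d\ge1$ charge $(0,\infty)$. Applying Lemma \ref{latlem} for each $q_1,q_2,a$ we get, for all $x>0$,
$$N^2|\mathfrak e((0,x])|\lesssim\Big(\sum_q|\rho_q|\Big)^2R^4N^{46/73}\log^3N\lesssim R^{11}N^{46/73}.$$
The term $d=0$ gives $N^2|\mathfrak e(\{0\})|\lesssim R^6$, because $\Psi_0$ has total variation $O(1)$. Since $\mathfrak e$ is even, \eqref{step2} follows.

\smallskip
\noindent\textbf{Step 3.} Multiply \eqref{step1} by $\wh\chi(\xi)^2|\wh F(\xi)|^2$ and integrate. This gives
$$\|E_N*F\|_2^2=\langle\mathfrak e*\chi*\chi*F,F\rangle+O\big(BN^{-1}\|F\|_2^2\big).$$
The function $\mathfrak e*\chi*\chi$ is supported in $[-D_N,D_N]$, and it is $O(N^{-\varepsilon}/h(N))$ by \eqref{step2}. This yields \eqref{sharp}.
\end{proof}

\subsection{Reduction to single scales}
Let $\tau=(1+2\eta/3)/(1+\eta/3)$, $N_k=\tau^k$ and $H_k=N_k/B(N_k)$. We consider only $k\ge k_0$, where $k_0\ge1$ is so large that all the previous estimates hold for $N=N_k$, that $H_k\le N_k$, and that $H_{k+1}\ge\tau^{1/2}H_k$. Then for every $t>0$
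\begin{align}\label{geom}
\sum_{k:\,H_k<t}H_k\lesssim t,\qquad\sum_{k:\,H_k\ge t}H_k^{-1}\lesssim t^{-1}.
\end{align}
For $g:\Z\to[0,\infty)$ define
$$P_kg(x)=\frac1{H_k}\sum_{n\in\bA}\psi(n/N_k)\,g(x-\lfloor h(n)\rfloor).$$
The sum has $O(H_k)$ terms, so $P_k$ is bounded on $\ell^1(\Z)$ uniformly in $k$.

Every $n\ge2N_{k_0}$ satisfies $\psi(n/N_k)=1$ for some $k$ with $N_k\le n$. Moreover, $H_k/|\bA_N|\lesssim(N_k/N)^{1/2}$ if $N_k\le N$. Thus for $f\ge0$
$$A_Nf\lesssim Sf+\sum_{k:\,N_k\le N}(N_k/N)^{1/2}P_kf,\qquad Sf(x)=\sum_{n<2N_{k_0}}f(x-\lfloor h(n)\rfloor).$$
Since $\sum_{N\ge N_k}N_k^{1/2}N^{-3/2}\lesssim1$, it follows that
\begin{align}\label{reduce}
\cM f\lesssim Sf+\sup_kP_kf,\qquad\cM_{\log}f\lesssim Sf+\sup_{K}\frac1K\sum_{k\le K}P_kf.
\end{align}

We now pass to the real line. Put $g^\sharp(y)=g(\lfloor y\rfloor)$. If $x\in\Z$ and $y\in[x,x+1)$, then the interval $x-\lfloor h(n)\rfloor+[0,1)$ is contained in $y-h(n)+[-2,2]$. Hence $g(x-\lfloor h(n)\rfloor)\le\chi*g^\sharp(y-h(n))$, and by \eqref{w1}
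\begin{align}\label{major}
(P_kg)^\sharp\lesssim\sigma_{N_k}*\chi*g^\sharp\lesssim \mathcal M_{\mathrm{HL}}g^\sharp+|E_{N_k}*g^\sharp|,
\end{align}
where $\mathcal M_{\mathrm{HL}}$ is the centered Hardy--Littlewood maximal operator on $\R$.

\subsection{Completing the proof}
\begin{proof}[Proof of Theorem \ref{maxthm}]
Let $0\le f\in\ell^1(\Z)$. We will call a subset of $\R$ \emph{small} if its measure is $O(\|f\|_1)$. The operator $S$ is bounded on $\ell^1(\Z)$. So by homogeneity it suffices to show that the relevant supremum in \eqref{reduce}, regarded as a step function on $\R$, is $O(1)$ outside a small set.

The set $\Omega=\{\mathcal M_{\mathrm{HL}}f^\sharp>1\}$ is small. So is the set where $(P_k(f\one_{f>H_k}))^\sharp\ne0$ for some $k$, because by \eqref{geom} its measure is at most a constant times
$$\sum_kH_k\,|\{f>H_k\}|=\sum_{x\in\Z}\ \sum_{k:\,H_k<f(x)}H_k\lesssim\|f\|_1.$$
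Therefore we may replace $P_kf$ by $P_kf_k$, where $f_k=f\one_{f\le H_k}$.

Consider first $\cM$, with $c<100/73$. Let
$$U_k=\Big\{y'\in\R:\int_{|z-y'|\le D_{N_k}}f^\sharp(z)\,dz\le4D_{N_k}\Big\},\qquad F_k=f_k^\sharp\one_{U_k}.$$
If $y\notin\Omega$ and $|y-y'|\le D_{N_k}$, then $y'\in U_k$. Hence $E_{N_k}*f_k^\sharp=E_{N_k}*F_k$ outside $\Omega$. For $F=F_k$ the double integral in \eqref{sharp} is at most $4D_{N_k}\|f\|_1$. Thus Lemma \ref{sharplem} and \eqref{geom} give
$$\sum_k\|E_{N_k}*F_k\|_2^2\lesssim\sum_{x\in\Z}f(x)^2\sum_{k:\,H_k\ge f(x)}H_k^{-1}+\sum_kN_k^{-\varepsilon}\|f\|_1\lesssim\|f\|_1.$$
By Chebyshev's inequality $\sup_k|E_{N_k}*F_k|\le1$ outside a small set. In view of \eqref{major}, the same is true of the inequality $\sup_k(P_kf_k)^\sharp\lesssim1$, as required.

Now consider $\cM_{\log}$, with any non--integer $c>1$. Write $f_k=f_k'+f_k''$, where $f_k'=f_k\one_{f\le N_k^{\delta/2}}$. By Lemma \ref{softlem}
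$$\sum_k\|E_{N_k}*(f_k')^\sharp\|_2^2\lesssim\sum_kN_k^{-\delta/2}\|f\|_1\lesssim\|f\|_1,$$
so, as before, $\sup_k(P_kf_k')^\sharp\lesssim1$ outside a small set. If $f_k''(x)\neq0$, then $N_k^{\delta/2}<f(x)\le N_k$, which means that $t\le k<2t/\delta$ for $t=\log f(x)/\log\tau$. The sum of $1/k$ over this range is $O(1)$. Consequently
$$\Big\|\sup_K\frac1K\sum_{k\le K}P_kf_k''\Big\|_1\le\sum_k\frac{\|P_kf_k''\|_1}k\lesssim\sum_{x\in\Z}\sum_k\frac{f_k''(x)}k\lesssim\|f\|_1,$$
and Chebyshev's inequality finishes the proof.
\end{proof}

\section{Proofs of Theorem \ref{mainthm} and Theorem \ref{logthm}}\label{secterg}

\subsection{Convergence on a dense class}
For pure powers the convergence in the next lemma is known, see \cite{BKQW}, \cite{BDDS} and \cite{F}. We include a short proof which covers all of $\cH_c$ and identifies the limit.

\begin{lem}\label{denselem}
Assume that $c>1$ is not an integer, $h\in\cH_c$ and $\bA\in\{\N,\bP\}$. If $f\in L^1(X)\cap L^2(X)$, then $A_Nf\to f^*$ almost everywhere.
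\end{lem}
\begin{proof}
We may assume that $f\ge0$. Let $a(n)=1$ if $\bA=\N$, and $a(n)=\one_\bP(n)\log n$ if $\bA=\bP$. For a smooth compactly supported $\phi\ge0$ put
$$f_\phi(x,y)=\sum_{m\in\Z}\phi(y-m)f(T^mx).$$
We claim that for almost every $x$
\begin{align}\label{smoothconv}
\lim_{Y\to\infty}\frac1Y\sum_{n\le Y}a(n)f_\phi(x,h(n))=f^*(x)\int\phi.
\end{align}

By Birkhoff's theorem $\frac1Y\int_0^Yf_\phi(x,y)\,dy$ tends to the right hand side of \eqref{smoothconv} almost everywhere. So does $\frac1Y\int_1^Yf_\phi(x,h(t))\,dt$. To see this, substitute $y=h(t)$ and integrate by parts, using that the inverse of $h$ has a decreasing derivative for large arguments.

Fix $\varrho\in(1,2]$. For $N=\varrho^k$ and $I=(N,\varrho N]$ let
$$G_k(x)=\frac1N\bigg(\sum_{n\in I}a(n)f_\phi(x,h(n))-\int_If_\phi(x,h(t))\,dt\bigg).$$
The Poisson formula gives $\sum_m\phi(y-m)e(m\xi)=\sum_{l\in\Z}\wh\phi(\xi+l)e((\xi+l)y)$. Hence, by the spectral theorem,
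$$\|G_k\|_2\le\frac{\|f\|_2}N\sup_{\xi}\sum_{l\in\Z}|\wh\phi(\xi+l)|\,\bigg|\sum_{n\in I}a(n)e\big((\xi+l)h(n)\big)-\int_Ie\big((\xi+l)h(t)\big)dt\bigg|.$$
We use Lemma \ref{complem} when $|\xi+l|\le N$ and the decay of $\wh\phi$ otherwise, and obtain $\|G_k\|_2\lesssim_{\phi,\varrho}k^{-2}\|f\|_2$ for large $k$. Thus $G_k\to0$ almost everywhere, and adding up the blocks proves \eqref{smoothconv} along $Y=\varrho^k$. All terms are non--negative, so letting $\varrho\to1$ along a sequence proves \eqref{smoothconv} in full.

If $\phi_-\le\one_{[0,1)}\le\phi_+$, then $f_{\phi_-}(x,y)\le f(T^{\lfloor y\rfloor}x)\le f_{\phi_+}(x,y)$. Taking a sequence of such pairs with $\int\phi_\pm\to1$ we deduce that
$$\frac1Y\sum_{n\le Y}a(n)f\big(T^{\lfloor h(n)\rfloor}x\big)\to f^*(x)$$
almost everywhere. For $\bA=\bP$ the weight $\log p$ is removed by summation by parts and the prime number theorem.
\end{proof}

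\subsection{Passing to $L^1$}
By Calder\'on's transference principle \cite{Cal}, the inequalities of Theorem \ref{maxthm} hold in every dynamical system. Let $f\in L^1(X)$ and $g\in L^1(X)\cap L^2(X)$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{denselem}, almost everywhere
$$\limsup_{N\to\infty}|A_Nf-f^*|\le\cM(f-g)+|(f-g)^*|.$$
Since $\|(f-g)^*\|_1\le\|f-g\|_1$, the right hand side exceeds $t>0$ on a set of measure $O(\|f-g\|_1/t)$. Letting $g\to f$ in $L^1(X)$ shows that the left hand side vanishes almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{logthm}]
By Lemma \ref{denselem}, the upper limit of the expression in \eqref{strong} is at most $\cM_{\log}(f-g)+|(f-g)^*|$ almost everywhere. The same argument now gives \eqref{strong}.

To derive \eqref{logav}, assume that $f\ge0$ and fix a point at which \eqref{strong} holds. For integers $Y\le N\le2Y$ we have $A_Yf\lesssim A_Nf$, and therefore
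$$A_Yf\lesssim\sum_{Y<N\le2Y}\frac{A_Nf}{N}=o(\log Y).$$
Let $v(n)=B(n)/n$. Summation by parts gives
$$\sum_{n\in\bA_Y}v(n)f\big(T^{\lfloor h(n)\rfloor}x\big)=\sum_{2\le N<Y}|\bA_N|\big(v(N)-v(N+1)\big)A_Nf(x)+o(\log Y).$$
As $|\bA_N|(v(N)-v(N+1))=(1+o(1))/N$, formula \eqref{logav} follows from \eqref{strong}.
\end{proof}

\section{Exponential sums and the proof of Lemma \ref{complem}}\label{sectexp}
As in \cite{M1}, we combine Van der Corput's method with Vaughan's identity. Put $Z=|\xi|h(N)$, so that $Z\le N^{c+2}$ for large $N$. By \eqref{hder} the function $e(\xi h(t))$ has total variation $O(Z)$ on $I$, and its integral over $I$ is $O(N/Z)$. We will use Lemma \ref{vdc} with $D=3c+7$, and we take $\delta=\delta_0$.

For $1\le m\le N^{2/3}$ the function $k\mapsto\xi h(km)$ satisfies the assumptions of that lemma with $Y=N/m\ge N^{1/3}$. Hence for every interval $I'\subseteq[N,2N]$
\begin{align}\label{typeI}
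\Big|\sum_{k:\,km\in I'}e(\xi h(km))\Big|\lesssim\Big(\frac Nm\Big)^{1-\delta}+\frac N{mZ}.
\end{align}

\begin{proof}[Proof of \eqref{comp1}]
If $Z\le N^{1/2}$, the sum differs from the main term by $O(1+Z)$. If $Z>N^{1/2}$, both the sum and the main term are $O(N^{1-\delta})$, the former by \eqref{typeI}.
\end{proof}

\begin{proof}[Proof of \eqref{comp2}]
If $Z\le\log^{40}N$, we use summation by parts and the prime number theorem with the error term $O(N\log^{-42}N)$. Suppose that $Z>\log^{40}N$. Then the integral and the contribution of higher prime powers are negligible, and it remains to bound $\sum_{n\in I}\Lambda(n)e(\xi h(n))$.

We apply Lemma \ref{vaughan} with $v=N^{1/3}$. By \eqref{typeI} and summation by parts, its first two terms contribute
$$O\big(N(N^{-\delta/3}+Z^{-1})\log^2N\big).$$
The third term splits into $O(\log N)$ sums $W$ in which $K<k\le2K$ and $L\le m\le4L$, where $L=N/(2K)$, $K\ge v$ and $L\ge v/4$. By the Cauchy--Schwarz inequality and symmetry
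$$|W|^2\lesssim K\log^2N\sum_{L\le m,m'\le4L}|b_m|^2\,\bigg|\sum_{\substack{K<k\le2K\\ km,\,km'\in I}}e\big(\xi(h(km)-h(km'))\big)\bigg|.$$
The $l$--th derivative of the phase with respect to $k$ equals
$$\xi\int_{m'}^mu^{l-1}\big(lh^{(l)}(ku)+ku\,h^{(l+1)}(ku)\big)\,du.$$
By Definition \ref{defn} the expression in parentheses is $(c+o(1))h^{(l)}(ku)$. So the derivative has size $\simeq Z|m-m'|L^{-1}K^{-l}$. If $|m-m'|>LZ^{-1/2}$, Lemma \ref{vdc} bounds the inner sum by $O(K^{1-\delta}+KZ^{-1/2})$. For the remaining $O(1+LZ^{-1/2})$ values of $m'$ we estimate it trivially. Since $\sum_{m\le4L}|b_m|^2\lesssim L\log^3N$, we arrive at
$$|W|^2\lesssim N^2\big(K^{-\delta}+L^{-1}+Z^{-1/2}\big)\log^5N.$$
The whole sum is therefore $O\big(N(N^{-\delta/6}+Z^{-1/4})\log^4N\big)=O(N\log^{-2}N)$.
\end{proof}

\section{Proof of Lemma \ref{latlem}}\label{sectlat}
We first reduce \eqref{lat} to a sum of fractional parts along the curve $h(t+d)-h(t)=x$. Then we show that this curve is close to the graph of a monomial, so that the estimates of Section \ref{secttools} apply. The constants in the terms $O(\eta)$ below depend only on $c$. We choose $\eta$ small in terms of $c$, and then take $N$ large.

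\subsection{Reduction to fractional parts}
Only $d\le\eta N$ contribute to \eqref{lat}. The function $t\mapsto h(t+d)-h(t)$ is strictly increasing on $[N/2,2N]$. Let $t_d$ be the largest point of this interval at which it is at most $x$, and let $t_d=N/2$ if there is no such point. By Euler's summation formula the $d$--th term of \eqref{lat} equals
$$-\Phi\Big(\frac{t_d-b}r\Big)\Psi_d(t_d)+\int_{-\infty}^{t_d}\Phi\Big(\frac{t-b}r\Big)\Psi_d'(t)\,dt.$$
The function $\Phi((t-b)/r)$ has a primitive of size $O(r)$, and $\|\Psi_d'\|_\infty+\|\Psi_d''\|_1\lesssim1/N$. So each integral is $O(r/N)$, and together they contribute $O(1)$. We are left with
$$\Sigma=\sum_{d\ge1,\ d\equiv a\,(\mathrm{mod}\,r)}\Phi\Big(\frac{t_d-b}r\Big)\Psi_d(t_d).$$

\subsection{The shape of the curve}
Put $j=xN/(c\,h(N))$ and $s=1/(c-1)$. If $\Psi_d(t_d)\ne0$, then $t_d$ and $t_d+d$ lie in $[N,(1+\eta)N]$ and $h(t_d+d)-h(t_d)=x$. The mean value theorem and Lemma \ref{hlem} then give $d=(1+O(\eta))j$. Hence we may assume that $j\le2\eta N$ and restrict $\Sigma$ to $d\in[3j/4,5j/4]$. If $j\le N^{1/2}$, the trivial bound $\Sigma=O(N^{1/2})$ is sufficient, so let $j>N^{1/2}$.

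On the rectangle $u\in[1/2,2]$, $v\in[2^{-s-1},2^{s+1}]$ define
$$\Gamma(u,v)=u\int_0^1h_N'\Big(v+\frac{zuj}N\Big)\,dz.$$
The equation $h(Nv+ju)-h(Nv)=x$ is equivalent to $\Gamma(u,v)=c$. Since $j/N\le2\eta$, Lemma \ref{hlem} shows that $\Gamma$ differs from $cuv^{c-1}$ by $O(\eta)$ in the $\mathcal C^5$ norm. In particular $\partial_v\Gamma\gtrsim1$, and $\Gamma-c$ has opposite signs at the two endpoints of the range of $v$. The equation therefore has a unique solution $v=V(u)$, and by implicit differentiation
\begin{align}\label{V}
\|V(u)-u^{-s}\|_{\mathcal C^4([1/2,2])}=O(\eta).
\end{align}
By uniqueness $t_d=NV(d/j)$ whenever $\Psi_d$ is non--zero at either of these two points. Consequently
$$\Sigma=\sum_{\substack{3j/4\le d\le5j/4\\ d\equiv a\,(\mathrm{mod}\,r)}}\Phi\Big(\frac{NV(d/j)-b}r\Big)\,\psi\big(V(d/j)\big)\,\psi\big(V(d/j)+d/N\big).$$

\subsection{Completing the proof}
Write $d=a+rk$ and put
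$$M=\Big\lfloor\frac{2j}{3r}\Big\rfloor,\qquad Z=\frac{MN}r,\qquad\Theta(t)=V\Big(\frac{a+rMt}j\Big)-\frac bN\quad(1\le t\le2).$$
Since $j/r\ge N^{1/10}$, the variable $k$ runs over a subinterval of $[M,2M)$, and $4\le M^2\le Z\le N^2$. The argument of $\Phi$ equals $(Z/M)\Theta(k/M)$. The product of the two factors $\psi$ has total variation $O(1)$, so summation by parts gives
\begin{align}\label{last}
|\Sigma|\lesssim\max_{M\le M'<2M}\bigg|\sum_{M\le k\le M'}\Phi\Big(\frac ZM\,\Theta\Big(\frac kM\Big)\Big)\bigg|.
\end{align}
By \eqref{V} the first four derivatives of $\Theta$ differ by $O(\eta)$ from those of $\Theta_0(t)=At^{-s}$, where $A=(3/2)^s$. None of the latter vanishes on $[1,2]$, and
\begin{align*}
\Theta_0'\Theta_0^{(3)}-3(\Theta_0'')^2&=-A^2s^2(s+1)(2s+1)\,t^{-2s-4},\\
\Theta_0''\Theta_0^{(4)}-3(\Theta_0^{(3)})^2&=-A^2s^2(s+1)^2(s+2)(2s+3)\,t^{-2s-6}.
\end{align*}
Thus, if $\eta$ is small enough, $\Theta$ satisfies the assumptions of Theorem \ref{huxley} with $C_0$ depending only on $c$.

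If $M\ge Z^{9/20}$, that theorem bounds \eqref{last} by $O(Z^{23/73}\log^3Z)=O(N^{46/73}\log^3N)$. If $M<Z^{9/20}$, then $Z\le MN<Z^{9/20}N$, so $Z<N^{20/11}$. In this case Lemma \ref{vdc2} with $\Delta=Z/M^3$ gives
$$|\Sigma|\lesssim Z^{1/3}+M^{3/2}Z^{-1/2}\lesssim Z^{1/3}\le N^{20/33}\le N^{46/73}.$$
This proves Lemma \ref{latlem}. \qed

\end{document}
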